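\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ck}{\mathscr{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\hc}{\mathsf{h}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sym}{sb}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\coker}{coker}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
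\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Stability of momentum maps]{Stability of momentum maps under deformations of the Poisson structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Hamiltonian symmetries of compact semisimple type survive every small change of the Poisson structure. If a compact simply connected Poisson Lie group acts on a compact Poisson manifold with a momentum map, or only with an infinitesimal one, then every $\Ck^2$-close Poisson structure has a nearby momentum map of the same kind, which generates a conjugate action. We deduce this from a stability theorem for coisotropic submanifolds of arbitrary Poisson manifolds. We also determine, among the Poisson manifolds whose source simply connected groupoid is source proper, those into which all complete Poisson maps are stable.
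\end{abstract}

\maketitle

\section{Introduction}

A theorem of Palais \cite{Palais} says that a smooth action of a compact Lie group on a compact manifold is conjugate to all the actions near it. In Poisson geometry the corresponding problem was taken up by Ginzburg \cite{Ginzburg}. Miranda, Monnier and Zung \cite{MMZ} showed that close momentum maps of a compact semisimple group differ by a Poisson diffeomorphism. Esposito and Miranda \cite{EM} studied the same question for Poisson Lie groups, both for the momentum maps of Lu \cite{Lu} and for infinitesimal momentum maps.

These are uniqueness theorems: the Poisson structure is fixed and two momentum maps are given. In this paper we solve the existence problem that goes with them. \emph{If the Poisson structure is perturbed, with no regard for the symmetry, is there still a momentum map?} This question has to be answered before one can speak of the stability of a Hamiltonian system with symmetry, for instance of the integrable systems attached to $R$-matrices which motivate \cite{EM}.

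On a symplectic manifold the answer follows from Moser's path method. On a Poisson manifold a perturbation can change the leaves and their dimension, and there is no evident path of Poisson structures to which that method could be applied. The known results concern two special situations. Near a zero of the Poisson structure there are Conn's linearization theorem \cite{Conn,CFConn} and the Levi decomposition of Monnier and Zung \cite{MZ}. When the ambient Poisson structure itself satisfies a compactness condition there are the normal form of Crainic and M\u{a}rcu\c{t} \cite{CM} and M\u{a}rcu\c{t}'s rigidity theorem \cite{Marcut}. Our first result is global and assumes nothing about the Poisson structure.

\begin{introthm}\label{thm:A}
Let $G$ be a compact simply connected Poisson Lie group, and let $\alpha$ be an infinitesimal momentum map for $G$ on a compact Poisson manifold $(M,\pi)$. There are $\eps_0,c>0$ with the following property. If $\pi'$ is a Poisson structure on $M$ with
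\[
\eps=\|\pi'-\pi\|_2<\eps_0,
\]
then there are an infinitesimal momentum map $\alpha'$ on $(M,\pi')$ and a diffeomorphism $\psi$ of $M$ with $\dist_0(\psi,\id)+\|\psi^*\alpha'-\alpha\|_0\le c\eps$. The actions generated by $\alpha$ and $\alpha'$ are smoothly conjugate.

If $\alpha$ comes from a momentum map $J:(M,\pi)\to G^*$, then $\alpha'$ comes from a momentum map $J':(M,\pi')\to G^*$ with $\dist_1(J'\circ\psi,J)\le c\eps$.
\end{introthm}

Here $\|\cdot\|_k$ and $\dist_k$ are $\Ck^k$-norms and distances, and all the objects are smooth. The Poisson structure of $G$ is arbitrary. When it is zero, the theorem concerns ordinary momentum maps $M\to\g^*$, and to our knowledge it is new in that case too.

A momentum map is a Poisson map with a particular target, so it is natural to ask which targets behave in this way. We call a Poisson map \emph{stable} if it persists, together with its infinitesimal action, under $\Ck^2$-small deformations of the Poisson structures of both the source and the target (Definition \ref{def:stablemap}).

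\begin{introthm}\label{thm:B}
Let $N$ be an integrable Poisson manifold whose source simply connected symplectic groupoid is Hausdorff and has a proper source map. Then all complete Poisson maps into $N$ are stable if and only if the source fibres have vanishing second de Rham cohomology.
\end{introthm}

Poisson maps defined on compact manifolds are complete. Applied to the identity of $N$, Theorem \ref{thm:B} gives back Conn's theorem and, for simply connected source fibres, the rigidity proved in \cite{Marcut}. Applied to a projection, it describes all the Poisson structures close to the product of a compact simply connected symplectic manifold with an arbitrary compact Poisson manifold (Corollary \ref{cor:product}).

The graph of a Poisson map is coisotropic, and both theorems rest on the following one, which is our main result.

\begin{introthm}\label{thm:C}
Let $C$ be a compact coisotropic submanifold of a Poisson manifold $(X,\pi)$. Assume that its conormal Lie algebroid integrates to a compact Hausdorff Lie groupoid whose source fibres are simply connected and have vanishing second de Rham cohomology. Then every Poisson structure $\Ck^2$-close to $\pi$ has a coisotropic submanifold close to $C$, with an isomorphic conormal Lie algebroid.
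\end{introthm}

We also prove a version for noncompact $C$. The deformations of a coisotropic submanifold are governed by an $L_\infty$-algebra \cite{OhPark,CaF}, and so are its simultaneous deformations with the Poisson structure \cite{FZ}. The obstructions to following a formal deformation of $\pi$ lie in the second cohomology of the conormal algebroid, and our hypothesis makes this group vanish. Theorem \ref{thm:C} is therefore an instance of Mather's principle that infinitesimal stability implies stability. The difficulty is that the underlying complex is in general not elliptic, in contrast with the one that governs the stability of compact leaves \cite{CFStab}.

We do not use the Nash--Moser method. We first keep the conormal algebroid fixed and deform its inclusion into $T^*X$. This is a semilinear elliptic problem on each source fibre, in which the transverse variables are only parameters. The resulting subalgebroid fails to be a conormal bundle by a multiplicative one-form, which does involve transverse derivatives. The main observation is that, modulo coboundaries, this form is determined by a part of it which involves none. One contraction thus solves both problems, and a gauge transformation removes the coboundary.

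Several ingredients have a history. Hodge theory on source fibres is used in \cite{Marcut} to construct homotopy operators. Our use of the Bianchi identity is that of Kuranishi \cite{Kuranishi}; see also \cite{CFStab}. The averaging in Section \ref{sec:avg} is a case of the standard one for proper groupoids \cite{AACBott}. The finite dimensional prototype of our results is the stability of semisimple subalgebras \cite{PR}.

\section{Preliminaries: momentum maps and coisotropic submanifolds}

Manifolds have no boundary, submanifolds are embedded, and simply connected spaces are connected. We refer to \cite{CFM} for the basic facts of Poisson geometry. On a Poisson manifold $(M,\pi)$ we put $\pi^\sharp(df)=\{f,\cdot\}$. The cotangent bundle is a Lie algebroid with anchor $\pi^\sharp$ and bracket
\begin{equation}\label{eq:bracket}
[\beta_1,\beta_2]_\pi=d\big(\pi(\beta_1,\beta_2)\big)+i_{\pi^\sharp\beta_1}d\beta_2-i_{\pi^\sharp\beta_2}d\beta_1 .
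\end{equation}

Let $G$ be a simply connected Poisson Lie group and $(G^*,\pi_{G^*})$ its simply connected dual. Let $\theta$ be the left invariant Maurer--Cartan form of $G^*$. Its components $\theta_\xi$, $\xi\in\g$, satisfy $[\theta_\xi,\theta_\eta]_{\pi_{G^*}}=\theta_{[\xi,\eta]}$.

\begin{definition}[Lu \cite{Lu}, Ginzburg \cite{Ginzburg}]
A \textbf{momentum map} is a Poisson map $J:M\to G^*$. An \textbf{infinitesimal momentum map} is a form $\alpha\in\Omega^1(M;\g^*)$ such that
\begin{equation}\label{eq:imm}
[\alpha_\xi,\alpha_\eta]_\pi=\alpha_{[\xi,\eta]},\qquad d\alpha+\tfrac12[\alpha,\alpha]_{\g^*}=0 .
\end{equation}
\end{definition}

Thus our momentum maps are the equivariant ones, and each of them gives the infinitesimal momentum map $J^*\theta$. If $M$ is compact, the vector fields $\pi^\sharp\alpha_\xi$ generate a Poisson action of $G$. The next lemma goes back to \cite{Lu}.

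\begin{lemma}\label{lem:develop}
Let $\alpha$ be an infinitesimal momentum map on a connected manifold $M$, with universal cover $\widetilde M$. There are a Poisson structure $\Pi$ on $G^*$ with $[\theta_\xi,\theta_\eta]_\Pi=\theta_{[\xi,\eta]}$, an action of $\pi_1(M)$ on $G^*$ by left translations preserving $\Pi$, and an equivariant Poisson map $J:\widetilde M\to(G^*,\Pi)$ such that $J^*\theta$ is the lift of $\alpha$.
\end{lemma}

\begin{proof}
The second equation in \eqref{eq:imm} gives a map $J$ with $J^*\theta=\alpha$, equivariant for a homomorphism $\pi_1(M)\to G^*$. By \eqref{eq:bracket}, the first equation says that the $\wedge^2\g^*$-valued function $P(\xi,\eta)=\pi(\alpha_\xi,\alpha_\eta)$ solves
\[
dP+\mathrm{ad}_\alpha P=\alpha\circ[\cdot,\cdot].
\]
The difference of two solutions has the form $\mathrm{Ad}_J^{-1}\Lambda$ with $\Lambda$ constant. The same computation on $G^*$ shows that the bivector fields $\Pi$ with $[\theta_\xi,\theta_\eta]_\Pi=\theta_{[\xi,\eta]}$ are the fields $\pi_{G^*}+\Lambda^R$, with $\Lambda^R$ right invariant. Hence exactly one of them is $J$-related to $\pi$. This family is preserved by left translations, so $\Pi$ is invariant under $\pi_1(M)$. Finally, $[\Pi,\Pi]$ is right invariant because $\pi_{G^*}$ is multiplicative and Poisson. It vanishes on the image of $J$, hence everywhere.
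\end{proof}

A submanifold $C$ of $(X,\pi)$ is \textbf{coisotropic} if $\pi^\sharp$ sends its conormal bundle $\nu^*C$ into $TC$. Then $\nu^*C$ is a Lie subalgebroid of $T^*X$. A map $J:(M,\pi_M)\to(N,\pi_N)$ is Poisson if and only if its graph is coisotropic for $\pi_M\oplus(-\pi_N)$. In that case $\beta\mapsto(J^*\beta,-\beta)$ identifies the conormal algebroid with the action algebroid $J^*T^*N$, whose anchor is $\beta\mapsto\pi_M^\sharp J^*\beta$.

We shall use gauge transformations. Let $\beta$ be a closed two-form on $X$ such that
\begin{equation}\label{eq:gauge}
T^*X\to T^*X,\qquad \xi\mapsto\xi+i_{\pi^\sharp\xi}\beta,
\end{equation}
is invertible. Then there is a unique Poisson structure $\pi^\beta$ for which \eqref{eq:gauge} is an isomorphism from the cotangent algebroid of $\pi$ to that of $\pi^\beta$. Suppose that $\beta=d\gamma$ with $\gamma$ compactly supported, and that $\pi^{\lambda\beta}$ is defined for $0\le\lambda\le1$. The Poisson version of Moser's lemma \cite{CFM} gives a Poisson diffeomorphism
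\begin{equation}\label{eq:moser}
\chi:(X,\pi^\beta)\longrightarrow(X,\pi).
\end{equation}
It is the end of an isotopy generated, up to sign, by the vector fields $(\pi^{\lambda\beta})^\sharp\gamma$. In particular $\dist_0(\chi,\id)=O(\|\gamma\|_0)$ when $\|d\gamma\|_0$ is small.

\begin{definition}\label{def:type}
A Lie algebroid is \textbf{of compact semisimple type} if it integrates to a Hausdorff Lie groupoid with proper source map, whose source fibres $F$ are simply connected and satisfy $H^2(F;\R)=0$.
\end{definition}

For Lie algebras this is the usual notion. If a compact simply connected group $G$ acts on $M$, then the action algebroid $\g\ltimes M$ is of compact semisimple type, since the source fibres of $G\ltimes M$ are copies of $G$.

\section{Stability of coisotropic submanifolds}

We first say precisely what we mean by stability.

\begin{definition}\label{def:stable}
A coisotropic submanifold $C$ of $(X,\pi)$ is \textbf{stable} if, for every relatively compact open set $U\subset C$, there are a compact set $K\subset X$ and constants $\eps_0,c>0$ with the following property. For every Poisson structure $\pi'$ defined near $K$, with $\eps=\|\pi'-\pi\|_2<\eps_0$ on $K$, there is an embedding $\psi:U\to K$ such that
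\begin{itemize}
\item[(i)] $\psi(U)$ is coisotropic for $\pi'$ and $\dist_0(\psi,\id_U)\le c\eps$;
\item[(ii)] $\psi$ is covered by an isomorphism between the conormal algebroid of $U$ for $\pi$ and that of $\psi(U)$ for $\pi'$.
\end{itemize}
\end{definition}

Throughout this section $C$ is a coisotropic submanifold whose conormal algebroid $B$ is of compact semisimple type. We write $\rho$ for the anchor of $B$, $(\Omega(B),d_B)$ for its Chevalley--Eilenberg complex, and $\sigma_0:B\to T^*X$ for the inclusion.

Let $\cG\rightrightarrows C$ be the groupoid of Definition \ref{def:type}, with source $s$ and target $t$, and put $F_x=s^{-1}(x)$. The product $gk$ is defined when $s(g)=t(k)$. Right translations identify $TF_x$ with $t^*B$, and $b^R$ denotes the vector that corresponds to $b\in B$. A metric on $B$ gives right invariant metrics on the source fibres. We denote by $dg$ their volume densities, normalized to have total mass one.

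The proof has three steps.
\begin{enumerate}
\item We construct homotopy operators for the complex that governs the deformations of $\sigma_0$.
\item We show that the cohomology class of a multiplicative one-form on $\cG$ is determined by its restriction to $B$.
\item We solve a fixed point equation on each $F_x$. Its solution is a morphism $B\to(T^*X,\pi')$ whose image is a conormal bundle up to an exact gauge transformation.
\end{enumerate}

\subsection{A deformation complex and infinitesimal stability}\label{sec:complex}

Let $E,E'$ be vector bundles over $C$. An \textbf{admissible operator} from $E$ to $E'$ is a family of bounded linear operators
\[
T_x:\Ck^0(F_x;t^*E)\longrightarrow\Ck^0(F_x;t^*E'),\qquad x\in C,
\]
which commutes with right translations and is smooth in $x$, for the operator norm, in every local trivialization of $s$ and of the bundles. We always choose trivializations of $s$ in which the unit section is constant.

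An admissible operator acts on sections over any saturated open subset of $C$, by $(Tw)(x)=T_x(t^*w)(1_x)$. It preserves smoothness. Over a relatively compact saturated open set it is bounded for the $\Ck^0$-norm and for the $\Ck^1$-norm. Bundle maps and compositions of admissible operators are admissible. So are the \textbf{smoothing operators}
\[
(T_xw)(k)=\int_{F_x}\kappa(gk^{-1})\,w(g)\,dg ,
\]
where $\kappa$ is a smooth section of $\mathrm{Hom}(t^*E,s^*E')$ over $\cG$. A smoothing operator followed by a right invariant differential operator along the source fibres is again smoothing.

By a \textbf{two-term complex} we mean a graded $\Omega(B)$-module
\[
\cC^k=\Omega^k(B;E_0)\oplus\Omega^{k+1}(B;E_1)
\]
with an operator $D$ of degree one which satisfies $D^2=0$ and the Leibniz rule with respect to $d_B$. This is a representation up to homotopy of $B$ in the sense of \cite{AACRep}.

\begin{lemma}\label{lem:homotopy}
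For every two-term complex there are admissible operators $\hc:\cC^1\to\cC^0$ and $\hc':\cC^2\to\cC^1$ such that
\[
D\hc+\hc'D=\id\quad\text{on }\cC^1 .
\]
\end{lemma}

\begin{proof}
By the Leibniz rule, $D$ extends to the forms on $F_x$ with values in $t^*E_0\oplus t^*E_1$. The extension is the sum of three terms: a bundle map $\varrho:t^*E_1\to t^*E_0$, the exterior derivatives of two connections, and a two-form with values in $\mathrm{Hom}(t^*E_0,t^*E_1)$. It has the symbol of $d$, so we obtain an elliptic complex on the compact manifold $F_x$.

The equation $D^2=0$ implies that $\varrho$ is parallel, hence of constant rank on $F_x$, and that the induced connections on $\ker\varrho$ and $\coker\varrho$ are flat. These flat bundles are trivial, since $F_x$ is simply connected.

Let $(e_0,e_1)$ be a cocycle of degree one on $F_x$. The image of $e_0$ in $\coker\varrho$ is a closed one-form, hence exact. After subtracting a coboundary we may assume that $e_0$ takes values in the image of $\varrho$, and after subtracting another one that $e_0=0$. Then $e_1$ is a closed two-form with values in $\ker\varrho$. It is exact because $H^2(F_x;\R)=0$. So the cohomology vanishes in degree one.

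Choose metrics on $E_0$ and $E_1$. By Hodge theory, $\Delta_x=DD^*+D^*D$ is invertible in degree one. Put
\[
\hc=D^*\Delta^{-1},\qquad \hc'=\Delta^{-1}D^* .
\]
The homotopy formula holds because $\Delta$ commutes with $D^*D$. Both families are right invariant. In a local trivialization, $\Delta_x$ is a smooth family of isomorphisms of Sobolev spaces $L^q_{m+2}\to L^q_m$, for every integer $m$ and $1<q<\infty$. Hence $\hc_x$ and $\hc'_x$ are smooth families of bounded operators $L^q\to L^q_1$. For $q>\dim F_x$ we have $L^q_1\subset\Ck^0\subset L^q$, so they are admissible.
\end{proof}

Note that the rank of $\varrho$, and the cohomology in the other degrees, may jump with $x$. Taking $E_0=0$ and $E_1=C\times\R$, we obtain an admissible operator
\begin{equation}\label{eq:hB}
\hc_B:\Omega^2(B)\to\Omega^1(B),\qquad d_B\hc_B\beta=\beta\quad\text{whenever }d_B\beta=0 .
\end{equation}

We now describe the complex that we need. The Chevalley--Eilenberg complex of $T^*X$ is the algebra $\mathfrak X^\bullet(X)$ of multivector fields, with the Poisson differential $d_\pi$. From now on $\cC^k$ denotes the space of derivations $\delta:\mathfrak X^\bullet(X)\to\Omega^{\bullet+k}(B)$ along the homomorphism $\sigma_0^*$, with differential
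\[
D\delta=d_B\circ\delta-(-1)^k\delta\circ d_\pi .
\]

To compute in this complex, fix a metric on $X$ and put $E=TX|_C$. The map $(x,v)\mapsto(x,\exp_xv)$ identifies a neighbourhood of zero in $E$ with a neighbourhood of the diagonal in $C\times X$. The differential of $\exp_x$ identifies the cotangent space of $X$ at $\exp_xv$ with $E_x^*$. A local frame of $E$ then gives two families of elements of the Chevalley--Eilenberg algebra of the product algebroid $B\times T^*X$:
\begin{itemize}
\item the components of $v$, which have degree $0$;
\item the components of $(b,\xi)\mapsto\xi-\sigma_0(b)\in E^*$, which have degree $1$.
\end{itemize}
We denote all of them by $y^I$. They are graded coordinates over $\Omega(B)$, and they transform linearly under a change of frame. We write $\partial_I$ for the left derivative with respect to $y^I$.

An element $\delta\in\cC^k$ extends uniquely to a derivation $\Omega(B\times T^*X)\to\Omega(B)$, along the graph of $\sigma_0$, which vanishes on $\Omega(B)$. The components $\delta^I=\delta(y^I)$ are arbitrary and determine $\delta$. Therefore
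\[
\cC^k=\Omega^k(B;E)\oplus\Omega^{k+1}(B;E^*)
\]
is a two-term complex.

A small element $z=(u,a)$ of $\cC^0$ also defines a bundle map $\sigma_z:B\to T^*X$. It covers $\exp u$ and equals $\sigma_0+a$ under the identifications above. The pullback by its graph is a homomorphism $z^*:\Omega(B\times T^*X)\to\Omega(B)$, which is the identity on $\Omega(B)$ and sends $y^I$ to $z^I$. In particular $0^*$ is the pullback by the graph of $\sigma_0$.

\begin{lemma}\label{lem:curvature}
Work over a fixed compact subset of $C$, and let $\pi'$ be a Poisson structure with $\|\pi'-\pi\|_2=\eps\le1$ on a fixed compact neighbourhood of it in $X$. There is a smooth fibre preserving map $\sN$, defined on a fixed neighbourhood of the zero section of the bundle underlying $\cC^0$, with values in the bundle underlying $\cC^1$, such that $R(z)=Dz+\sN(z)$ has the following properties.
\begin{itemize}
\item[(i)] $\sigma_z$ is a Lie algebroid morphism for $\pi'$ if and only if $R(z)=0$.
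\item[(ii)] $|DR(z)|\le c(\eps+|z|)\,|R(z)|$ at every point.
\item[(iii)] In local frames,
\[
|\sN|+|\partial_x\sN|\le c(\eps+|z|^2),\qquad |\partial_z\sN|\le c(\eps+|z|).
\]
\end{itemize}
The estimates \textup{(iii)} also hold for the fibre preserving map $\sn(z)=\sigma_z^*\pi'-z(\pi)$, with values in $\wedge^2B^*$. The constant $c$ does not depend on $\pi'$.
\end{lemma}

Here $z(\pi)$ is the value of the derivation $z$ on $\pi\in\mathfrak X^2(X)$.

\begin{proof}
Let $Q$ and $Q_0$ be the differentials of $B\times T^*X$ for $\pi'$ and for $\pi$. Put $Q^I=Q(y^I)$ and $Q_0^I=Q_0(y^I)$. The coefficients of $Q^I-Q_0^I$ are linear in the one-jet of $\pi'-\pi$, so they are $O(\eps)$ in the $\Ck^1$-norm.

The operator $R=d_Bz^*-z^*Q$ is a derivation along $z^*$ which vanishes on $\Omega(B)$. Hence
\[
R=\sum_L R^L\,z^*\partial_L,\qquad R^L=d_Bz^L-z^*Q^L .
\]
Its components transform linearly under a change of frame, so they define an element $R(z)\in\cC^1$. By construction it satisfies (i). For $\delta\in\cC^k$ we have
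\[
(D\delta)^I=d_B\delta^I-(-1)^k\sum_L\delta^L\,0^*\partial_LQ_0^I .
\]
Therefore $R(z)=Dz+\sN(z)$ with
\[
\sN(z)^I=\sum_Lz^L\,0^*\partial_LQ^I_0-z^*Q^I .
\]
This expression contains no derivative of $z$. Since $\sigma_0$ is a morphism, $0^*Q_0^I=0$, and (iii) follows from Taylor's formula. The same argument applies to $\sn$, because $\sigma_0^*\pi=0$.

Finally $Q^2=0$, because $\pi'$ is Poisson. This gives the Bianchi identity $d_BR+RQ=0$. Evaluating it on $y^I$ we find
\[
(DR(z))^I=\sum_LR^L\big(0^*\partial_LQ_0^I-z^*\partial_LQ^I\big),
\]
which proves (ii).
\end{proof}

\subsection{Averaging multiplicative one-forms}\label{sec:avg}

We measure the failure of a morphism $B\to T^*X$ to be conormal in the Weil algebra \cite{AACWeil}. For a Lie algebroid $A$, the Weil algebra $W(A)$ is the de Rham algebra of the graded algebra $\Omega(A)$. If $x^\mu$ are local coordinates and $e^a$ is a local frame of $A^*$, it is freely generated over the smooth functions by $e^a$, $dx^\mu$ and $de^a$, of bidegrees $(1,0)$, $(0,1)$ and $(1,1)$. Signs are determined by the total degree. There are two anticommuting differentials: $d$, and the extension $\partial$ of $d_A$. The pullback by a Lie algebroid morphism commutes with both.

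Every element of $W^{1,1}(B)$ can be written uniquely as
\[
d\ell+\iota,\qquad \iota=\sum_ae^a\,\iota(e_a),
\]
where $\ell\in\Omega^1(B)$ and $\iota:B\to T^*C$ is a bundle map. We call $\ell=\sym(d\ell+\iota)$ its \textbf{symbol}. The map $\sym$ is a bundle map, since it reads off the coefficients of the $de^a$. For $\gamma\in\Omega^1(C)$ one computes
\begin{equation}\label{eq:cobdry}
\partial\gamma=-d(\rho^*\gamma)+\sum_ae^a\,i_{\rho(e_a)}d\gamma .
\end{equation}

A one-form $\tau$ on $\cG$ is \textbf{multiplicative} if $\tau(v_1\cdot v_2)=\tau(v_1)+\tau(v_2)$ for all composable vectors of the tangent groupoid $T\cG$.

\begin{theorem}[Arias Abad, Crainic \cite{AACWeil}; Bursztyn, Cabrera \cite{BC}]\label{thm:IM}
Let $\cG\rightrightarrows C$ be a Lie groupoid with simply connected source fibres and Lie algebroid $B$. The formulas
\[
\widehat\tau=d\ell+\iota,\qquad \ell(b)=-\tau(b),\qquad \iota(b)=(i_bd\tau)|_{TC}
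\]
define a bijection $\tau\mapsto\widehat\tau$ from the multiplicative one-forms on $\cG$ to the $\partial$-closed elements of $W^{1,1}(B)$. Moreover $i_{b^R}\tau=-t^*\ell(b)$ and $i_{b^R}d\tau=t^*\iota(b)$ for every section $b$ of $B$.
\end{theorem}

By \eqref{eq:cobdry}, the form $t^*\gamma-s^*\gamma$ corresponds to $\partial\gamma$.

Fix a relatively compact saturated open set $U_1\subset C$, and compactly supported sections $b_1,\dots,b_m$ which span $B$ near its closure. For an element of $W^{1,1}(B)$ defined over $U_1$, put
\[
[\![d\ell+\iota]\!]=\|\ell\|_1+\sum_j\big(\|\iota(b_j)\|_0+\|d(\iota(b_j))\|_0\big).
\]

\begin{lemma}\label{lem:average}
There is a smoothing operator $Z:\Omega^1(B)\to W^{1,1}(B)$ with the following properties over $U_1$.
\begin{itemize}
\item[(i)] $\partial Zw=0$ and $[\![Zw]\!]\le c\|w\|_1$ for every $w$.
\item[(ii)] Every $\partial$-closed element $\widehat\tau\in W^{1,1}(B)$ can be written as
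\[
\widehat\tau=Z(\sym\widehat\tau)+\partial\gamma,\qquad\text{with}\quad \|\gamma\|_0+\|d\gamma\|_0\le c\,[\![\widehat\tau]\!].
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose an Ehresmann connection for $s$, with horizontal lifts $\hor_g:T_{s(g)}C\to T_g\cG$. For $v\in T_k\cG$ and $g\in F_{t(k)}$, define $b(g,v)\in B_{t(g)}$ by
\begin{equation}\label{eq:b}
\hor_g(dt\,v)\cdot v=\hor_{gk}(ds\,v)+b(g,v)^R .
\end{equation}
The multiplication of $T\cG$ is associative and linear. Hence, for composable vectors $v_i\in T_{k_i}\cG$,
\[
b(g,v_1\cdot v_2)=b(g,v_1)+b(gk_1,v_2).
\]
By the right invariance of $dg$, the one-form
\[
\tau_w(v)=-\int_{F_{t(k)}}w\big(b(g,v)\big)\,dg=-\int_{F_{s(k)}}w\big(b(gk^{-1},v)\big)\,dg
\]
is multiplicative for every $w\in\Omega^1(B)$. We put $Zw=\widehat{\tau_w}$, which is $\partial$-closed.

In a local frame, $Zw=\sum_a(\ell_a\,de^a+e^a\nu_a)$, where
\[
\ell_a=-\tau_w(e_a),\qquad \nu_a=\iota(e_a)-d\ell_a=(\LL_{e_a^R}\tau_w)|_{TC}.
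\]
In the second integral for $\tau_w$, the section $w$ is evaluated at $t(g)$ and the domain of integration depends only on $s(k)$. The flow of $e_a^R$ preserves $s$, so the Lie derivative does not differentiate $w$. This shows that $Z$ is smoothing. In particular $\ell_a$ and $\nu_a$ are $O(\|w\|_1)$ in the $\Ck^1$-norm. Since $d(\iota(e_a))=d\nu_a$, we obtain (i).

Now let $\tau$ be the multiplicative form that corresponds to $\widehat\tau=d\ell+\iota$. Applying it to \eqref{eq:b} gives
\[
\tau(v)=-\ell\big(b(g,v)\big)+\tau\big(\hor_{gk}(ds\,v)\big)-\tau\big(\hor_g(dt\,v)\big).
\]
Integrating over $g$, we find
\[
\tau=\tau_\ell+t^*\gamma-s^*\gamma,\qquad \gamma(v)=-\int_{F_x}\tau(\hor_gv)\,dg\quad(v\in T_xC).
\]
This is the decomposition in (ii).

It remains to estimate $\gamma$. The forms $\tau$ and $d\tau$ pull back to zero on the unit section, so their values at the units are determined by $\ell$ and $\iota$. By Theorem \ref{thm:IM},
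\[
\LL_{b_j^R}\tau=t^*\big(\iota(b_j)-d(\ell(b_j))\big),\qquad \LL_{b_j^R}d\tau=t^*d(\iota(b_j)).
\]
The source fibres are connected and $s^{-1}(\overline{U_1})$ is compact. So each of its points is reached from a unit by a bounded number of flows of the fields $b_j^R$, in bounded time. Hence $\|\tau\|_0+\|d\tau\|_0\le c[\![\widehat\tau]\!]$, and this bounds $\gamma$. If $v_1,v_2$ are coordinate vector fields on $C$, with horizontal lifts $V_1,V_2$, then
\[
d\gamma(v_1,v_2)=-\int_{F_x}\Big(d\tau(V_1,V_2)+\tau([V_1,V_2])+\tau(V_2)\operatorname{div}V_1-\tau(V_1)\operatorname{div}V_2\Big)dg ,
\]
where the divergences refer to the fibre densities $dg$. This bounds $d\gamma$.
\end{proof}

We now relate the Weil algebra to the complex $\cC$. Given coordinates $x^i$ on $X$, put $p_i=\partial/\partial x^i\in\mathfrak X^1(X)$, so that $\pi=\frac12\pi^{ij}p_ip_j$, with summation over repeated indices. The element $\vartheta=p_i\,dx^i$ of $W^{1,1}(T^*X)$ does not depend on the coordinates. From $\partial x^j=\pi^{ij}p_i$ and $\partial p_k=-\frac12\frac{\partial\pi^{ij}}{\partial x^k}p_ip_j$ we get
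\begin{equation}\label{eq:liouville}
\partial\vartheta=\tfrac12\tfrac{\partial\pi^{ij}}{\partial x^k}\,p_ip_j\,dx^k+\pi^{ij}\,dp_i\,p_j=d\pi .
\end{equation}
If $\sigma:B\to T^*X$ is a bundle map covering $\varphi$, then $\sigma^*\vartheta$ has symbol zero and is given by the bundle map
\begin{equation}\label{eq:defect}
B\to T^*C,\qquad b\mapsto\sigma(b)\circ d\varphi .
\end{equation}
Thus it vanishes exactly when $\sigma$ takes conormal values.

\begin{lemma}\label{lem:lift}
There is an admissible operator $\zeta:\Omega^1(B)\to\cC^0$ such that, for every smooth $w$ over $U_1$,
\[
D\zeta w=0,\qquad (\zeta w)(\pi)=d_B(\sym Zw).
\]
\end{lemma}

\begin{proof}
For $\delta\in\cC^k$, let $i_\delta:W(T^*X)\to W(B)$ be the derivation along $\sigma_0^*$, of total degree $k-1$, such that $i_\delta f=0$ and $i_\delta df=\delta f$ for $f\in\mathfrak X^\bullet(X)$. On generators one checks that
\begin{equation}\label{eq:cartan}
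\partial\, i_\delta+(-1)^k i_\delta\,\partial=i_{D\delta}.
\end{equation}
By \eqref{eq:liouville} we have $\partial d\vartheta=0$. Hence $\pp(\delta)=i_\delta d\vartheta$ defines a chain map $\pp:\cC^k\to W^{k+1,1}(B)$.

Take coordinates $(x^\mu,x^a)$ on $X$ in which $C=\{x^a=0\}$. Then $\sigma_0^*p_\mu=0$, the elements $e^a=\sigma_0^*p_a$ form a frame of $B^*$, and
\[
\pp(\delta)=\sum_\mu\delta(p_\mu)\,dx^\mu+\sum_a\delta(x^a)\,de^a .
\]
So $\pp$ is a surjective bundle map. Its kernel consists of the derivations that factor through $\sigma_0^*$, that is, of the derivations of $\Omega(B)$. After the choice of a connection on $B$, this is a two-term complex with $E_0=TC$ and $E_1=B$. Let $\hc_{\ker}$ be the operator given for it by Lemma \ref{lem:homotopy}, preceded by a bundle projection of $\cC^1$ onto $\ker\pp$. Let $\mathsf q$ be a bundle map which is a right inverse of $\pp$ in degree zero. Put
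\[
\zeta=\mathsf qZ-\hc_{\ker}D\mathsf qZ .
\]
This operator is admissible, because $Z$ is smoothing. The element $D\mathsf qZw$ is closed, and it lies in $\ker\pp$ because $\partial Zw=0$. Hence $D\zeta w=0$ and $\pp(\zeta w)=Zw$.

For $z\in\cC^0$ we have $i_z\vartheta=-\sum_az(x^a)e^a=-\sym\pp(z)$. If $Dz=0$, then \eqref{eq:liouville} and \eqref{eq:cartan} give
\[
z(\pi)=i_zd\pi=i_z\partial\vartheta=-\partial i_z\vartheta=d_B\sym\pp(z).
\]
We apply this to $z=\zeta w$.
\end{proof}

\subsection{The stability theorem}

We keep the set $U_1$, and we measure $\eps=\|\pi'-\pi\|_2$ on a fixed compact neighbourhood of $\overline{U_1}$ in $X$. The next proposition is the central step.

\begin{proposition}\label{prop:main}
There are $\eps_0,c>0$ such that the following holds for every Poisson structure $\pi'$ with $\eps<\eps_0$. There are a smooth Lie algebroid morphism $\sigma:B|_{U_1}\to(T^*X,\pi')$, covering a map $\varphi:U_1\to X$, and a form $\gamma\in\Omega^1(U_1)$ such that
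\begin{gather}
\sigma(b)\circ d\varphi=i_{\rho(b)}d\gamma\qquad\text{for all } b\in B|_{U_1},\label{eq:main}\\
\dist_1(\sigma,\sigma_0)+\|\gamma\|_0+\|d\gamma\|_0\le c\eps .\label{eq:mainest}
\end{gather}
\end{proposition}

The distance between two bundle maps includes that between their base maps.

\begin{proof}
Let $\hc,\hc'$ be the homotopy operators of $\cC$. We look for $\sigma=\sigma_z$, where $z$ solves
\begin{equation}\label{eq:fixed}
z=T(z):=\zeta\big(w(z)\big)-\hc\sN(z),\qquad
w(z):=-\hc_B\Big(\sn(z)-\big(\hc\sN(z)\big)(\pi)\Big).
\end{equation}

\emph{Step 1: the equation has a small smooth solution.}
The map $T$ is a sum of admissible operators applied to the pointwise expressions $\sN(z)$ and $\sn(z)$. It therefore defines, for each $x\in U_1$, a map $T_x$ on a ball in the space of continuous sections over $F_x$ of the pullback of the bundle underlying $\cC^0$. In a local trivialization $T_x(z)$ is smooth in $(x,z)$. By Lemma \ref{lem:curvature}, uniformly in $x$,
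\[
\|T_x(z)\|+\|\partial_xT_x(z)\|\le c(\eps+\|z\|^2),\qquad \|\partial_zT_x(z)\|\le c(\eps+\|z\|).
\]
For small $\eps$, the map $T_x$ sends a fixed small closed ball to itself, with Lipschitz constant at most $1/2$. Let $z_x$ be its unique fixed point there. Then $\|z_x\|=O(\eps)$. By the implicit function theorem in Banach spaces, $z_x$ is smooth in $x$, and
\[
\partial_xz_x=(\id-\partial_zT_x)^{-1}\partial_xT_x=O(\eps).
\]

The maps $T_x$ commute with right translations, which are isometries of these Banach spaces. By uniqueness the family $(z_x)$ is right invariant. So $z_x=t^*z$, where $z(x)=z_x(1_x)$. The section $z$ is smooth on $U_1$, it solves \eqref{eq:fixed}, and $\|z\|_1=O(\eps)$. It follows that $w=w(z)$ is smooth and that $\|w\|_1=O(\eps)$.

\emph{Step 2: $\sigma=\sigma_z$ is a morphism.}
Since $D\zeta w=0$ and $D^2=0$,
\[
R(z)=Dz+\sN(z)=\sN(z)-D\hc\sN(z)=\hc'D\sN(z)=\hc'DR(z).
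\]
By Lemma \ref{lem:curvature}(ii), on each compact fibre $F_x$ we have $\|R(z)\|_0\le c\eps\|R(z)\|_0$. Hence $R(z)=0$ when $\eps$ is small.

\emph{Step 3: its failure to be conormal is a coboundary.}
By the definition of $\sn$, equation \eqref{eq:fixed} and Lemma \ref{lem:lift},
\[
\sigma^*\pi'=z(\pi)+\sn(z)=d_B(\sym Zw)+\Big(\sn(z)-\big(\hc\sN(z)\big)(\pi)\Big).
\]
The left hand side is $d_B$-closed, because $\sigma$ is a morphism and $d_{\pi'}\pi'=0$. So the last term is closed too, and by \eqref{eq:hB} it equals $-d_Bw$. Thus
\[
\sigma^*\pi'=d_B\ell,\qquad \ell=\sym Zw-w .
\]
Put $\widehat\tau=d\ell+\sigma^*\vartheta$. Using \eqref{eq:liouville} for $\pi'$, we find
\[
\partial\widehat\tau=-d(d_B\ell)+d(\sigma^*\pi')=0 .
\]
The element $\widehat\tau-Zw$ is therefore $\partial$-closed, and its symbol is $-w$. Lemma \ref{lem:average}(ii) gives a form $\gamma$ with
\[
\widehat\tau-Zw=Z(-w)+\partial\gamma,\qquad\text{that is,}\qquad d\ell+\sigma^*\vartheta=\partial\gamma .
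\]
Comparing with \eqref{eq:cobdry} and \eqref{eq:defect}, we obtain \eqref{eq:main}.

\emph{Step 4: the estimate for $\gamma$.}
By Lemma \ref{lem:average} it is enough to show that $[\![\widehat\tau]\!]=O(\eps)$. We know that $\|\ell\|_1=O(\eps)$. Let $\iota$ be the bundle map \eqref{eq:defect}. In coordinates on $X$,
\[
\iota(b_j)=\sum_i\sigma_i(b_j)\,d\varphi^i,\qquad d(\iota(b_j))=\sum_id(\sigma_i(b_j))\wedge d\varphi^i .
\]
Both expressions involve only the one-jet of $\sigma$, and both vanish for $\sigma=\sigma_0$. By Step 1 they are $O(\eps)$.
\end{proof}

We can now prove our main result. Theorem \ref{thm:C} is the case $U=C$.

\begin{theorem}\label{thm:coiso}
A coisotropic submanifold whose conormal algebroid is of compact semisimple type is stable.
\end{theorem}

\begin{proof}
Given $U$, choose open sets $U\Subset U_0\Subset U_1\Subset C$ with $U_1$ saturated. This is possible because $s$ is proper. Let $\sigma,\varphi,\gamma$ be as in Proposition \ref{prop:main}, and let $\pr$ be the projection of a tubular neighbourhood of $C$.

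For small $\eps$, the map $\pr\circ\varphi$ is an open embedding of $U_0$ in $C$. We multiply $\gamma$ by a fixed cutoff function which is supported in $U_0$ and equal to one on $U$. We push the result forward by $\pr\circ\varphi$, pull it back by $\pr$, and cut it off in the normal directions. This gives a compactly supported form $\widetilde\gamma$ on $X$ such that $\varphi^*\widetilde\gamma=\gamma$ on $U$ and $\|\widetilde\gamma\|_0+\|d\widetilde\gamma\|_0=O(\eps)$.

Let $\pi''$ be the gauge transform of $\pi'$ by $-d\widetilde\gamma$. Since $\pi'^\sharp\circ\sigma=d\varphi\circ\rho$, the composition of $\sigma$ with \eqref{eq:gauge} is the morphism
\[
\sigma'':B|_U\to(T^*X,\pi''),\qquad \sigma''(b)=\sigma(b)-i_{d\varphi(\rho(b))}d\widetilde\gamma .
\]
By \eqref{eq:main} it takes values in the conormal bundle of $\varphi(U)$. It is injective, because it is close to $\sigma_0$, and the rank of $B$ is the codimension of $C$. So its image is the whole conormal bundle. As $\pi''^\sharp\circ\sigma''=d\varphi\circ\rho$, the submanifold $\varphi(U)$ is coisotropic for $\pi''$, and $\sigma''$ is an isomorphism onto its conormal algebroid. We take $\psi=\chi\circ\varphi$, where $\chi$ is the Poisson diffeomorphism \eqref{eq:moser} from $\pi''$ to $\pi'$.
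\end{proof}

\begin{remark}
When \eqref{eq:fixed} is differentiated $k$ times in $x$, the highest derivative of $z_x$ appears multiplied by the invertible operator $\id-\partial_zT_x$. By induction, $z\to0$ in $\Ck^k$ when $\pi'\to\pi$ in $\Ck^{k+1}$. The remaining steps of the construction are continuous for the $\Ck^\infty$-topology. So $\psi$ tends to the inclusion in $\Ck^\infty$ when $\pi'$ tends to $\pi$ in $\Ck^\infty$.
\end{remark}

\section{Stability of momentum maps}

\subsection{The case of Poisson maps}

\begin{definition}\label{def:stablemap}
A Poisson map $J:(M,\pi_M)\to(N,\pi_N)$ is \textbf{stable} if, for every relatively compact open set $U\subset M$, there are compact sets $K_M\subset M$, $K_N\subset N$ and constants $\eps_0,c>0$ with the following property. Let $\pi'_M$ and $\pi'_N$ be Poisson structures defined near these sets, on which
\[
\eps=\|\pi'_M-\pi_M\|_2+\|\pi'_N-\pi_N\|_2<\eps_0 .
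\]
Then there are an open embedding $\psi:U\to K_M$ and a map $J':\psi(U)\to K_N$, Poisson for $\pi'_M$ and $\pi'_N$, such that
\begin{itemize}
\item[(i)] $\dist_0(\psi,\id_U)+\dist_1(J'\circ\psi,J|_U)\le c\eps$;
\item[(ii)] $\psi$ is covered by an isomorphism between the action algebroids of $J|_U$ and of $J'$.
\end{itemize}
\end{definition}

If $M$ is compact we can take $U=M$, and then $\psi$ is a diffeomorphism.

Suppose that $N$ is integrable, with source simply connected symplectic groupoid $\Sigma\rightrightarrows N$. We say that $J$ is \textbf{complete} if the action of $T^*N$ on $M$ integrates to an action of $\Sigma$. This is automatic when $J$ is proper \cite{MM}, and in particular when $M$ is compact. The following is Theorem \ref{thm:B}.

\begin{theorem}\label{thm:maps}
Assume that $\Sigma$ is Hausdorff and that its source map is proper. All complete Poisson maps into $N$ are stable if and only if $H^2(F;\R)=0$ for every source fibre $F$ of $\Sigma$.
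\end{theorem}

\begin{proof}
Assume that these groups vanish, and let $J:M\to N$ be complete. The conormal algebroid $B=J^*T^*N$ of its graph is integrated by $\Sigma\ltimes M$, so it is of compact semisimple type. Identify the graph with $M$ and choose $U\Subset U_0\Subset U_1$ as before. Proposition \ref{prop:main}, applied to $\pi'=\pi'_M\oplus(-\pi'_N)$, gives $\sigma=(\sigma_M,\sigma_N)$, $\varphi=(\varphi_M,\varphi_N)$ and $\gamma$. The map $\varphi_M$ is an open embedding on $U_0$.

We repeat the proof of Theorem \ref{thm:coiso} with a gauge transformation that involves only the first factor. Cut off $\gamma$ as before, and let $\gamma_M$ be its push-forward by $\varphi_M$. Let $\widetilde\gamma$ be the pullback of $\gamma_M$ to $M\times N$. Then $\pi''=\pi''_M\oplus(-\pi'_N)$, where $\pi''_M$ is the gauge transform of $\pi'_M$ by $-d\gamma_M$. The coisotropic submanifold $\varphi(U)$ is the graph of $\varphi_N\circ\varphi_M^{-1}$. So this map is Poisson for $\pi''_M$ and $\pi'_N$. Let $\chi$ be the diffeomorphism \eqref{eq:moser} from $\pi_M''$ to $\pi_M'$, and put
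\begin{equation}\label{eq:Jprime}
\psi=\chi\circ\varphi_M,\qquad J'=\varphi_N\circ\psi^{-1}.
\end{equation}
Then $J'$ is Poisson, and (i) follows from \eqref{eq:mainest}. Neither the gauge transformation nor $\chi$ changes the component of a covector along $N$. Hence the isomorphism required in (ii) is
\begin{equation}\label{eq:iso}
-\sigma_N:J^*T^*N\longrightarrow J'^*T^*N .
\end{equation}

Conversely, let $F=s^{-1}(x)$ carry a closed two-form $\eta$ which is not exact. Choose a ball $O$ around $x$ and a trivialization $M=s^{-1}(O)\cong F\times O$. Normalize the symplectic form $\Omega$ of $\Sigma$ so that $t$ is a Poisson map. Then $J=t:M\to N$ is complete, the action being left multiplication, and its action algebroid is the tangent bundle to the source fibres.

Suppose that $J$ is stable. Take $U=F\times O'$, with $O'$ a smaller ball around $x$. Keep $\pi_N$ fixed and replace $\Omega$ by $\Omega_\lambda=\Omega+\lambda\eta$. For all small $\lambda$ we obtain maps $\psi$ and $J'$. Put $f=J'\circ\psi|_F$. By (ii), $\psi(F)$ is an orbit of the action algebroid of $J'$, and $f$ is covered by a Lie algebroid morphism $TF\to T^*N$. The tangent spaces of $\psi(F)$ are spanned by Hamiltonian vector fields of functions pulled back by $J'$. Therefore
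\[
(\psi|_F)^*\Omega_\lambda=f^*\omega,
\]
where $\omega$ is the symplectic form of the leaf through $y=f(1_x)$. The point $y$ lies in $O$ by (i). For the same reason, $\Omega$ restricts to $t^*\omega$ on $s^{-1}(y)$.

Since $F$ is simply connected, the morphism $TF\to T^*N$ integrates to a morphism from the pair groupoid of $F$ to $\Sigma$. Restricting it to a source fibre, we get a map $\kappa:F\to s^{-1}(y)\cong F$ with $t\circ\kappa=f$. The map $\psi|_F$ is homotopic to the inclusion, and $\Omega$ has the same class on all the fibres over $O$. So, in $H^2(F;\R)$,
\[
[\Omega|_F]+\lambda[\eta]=\kappa^*[\Omega|_F].
\]
The maps $\kappa^*$ preserve the integral lattice, so the right hand side ranges over a countable set. This cannot hold for all small $\lambda$.
\end{proof}

\subsection{The case of Poisson Lie groups}

We now prove Theorem \ref{thm:A}. No linearization of $G^*$ is needed.

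\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $M$ is connected. Let $\Pi$ and $J:\widetilde M\to G^*$ be as in Lemma \ref{lem:develop}. If $\alpha$ comes from a momentum map, we take its lift, with $\Pi=\pi_{G^*}$ and the trivial action of $\pi_1(M)$ on $G^*$. The structure $\pi\oplus(-\Pi)$ descends to the flat bundle
\[
X=(\widetilde M\times G^*)/\pi_1(M).
\]
The graph of $J$ descends to a compact coisotropic submanifold $C\cong M$. In the frame given by the forms $\theta_\xi$, its conormal algebroid is the action algebroid $\g\ltimes M$ of the action generated by $\alpha$. This algebroid is of compact semisimple type.

The structure $\pi'\oplus(-\Pi)$ also descends to $X$, and we apply Proposition \ref{prop:main} to it with $U_1=C$. Since $\varphi$ is close to the inclusion, it lifts to an equivariant map $(\varphi_M,\varphi_N):\widetilde M\to\widetilde M\times G^*$ close to $(\id,J)$. The map $\varphi_M$ covers a diffeomorphism of $M$. We define the form $\gamma_M$ and the Moser isotopy on $M$, as in the proof of Theorem \ref{thm:maps}, and lift them to $\widetilde M$. The formulas \eqref{eq:Jprime} then give a lift of a diffeomorphism $\psi$ of $M$, and a Poisson map
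\[
J':(\widetilde M,\pi')\longrightarrow(G^*,\Pi)
\]
which is equivariant for the same action of $\pi_1(M)$ as $J$. If this action is trivial, $J'$ descends to $M$. In all cases $\alpha'=J'^*\theta$ descends to $M$, and it satisfies \eqref{eq:imm} for $\pi'$. The estimates follow from $J'\circ\psi=\varphi_N$ and $\psi^*\alpha'=\varphi_N^*\theta$.

It remains to compare the actions. In the frame $\theta_\xi$, the isomorphism \eqref{eq:iso} is a map $m:M\to\mathrm{GL}(\g)$, and $\|m-\id\|_1=O(\eps)$ by \eqref{eq:mainest}. It commutes with the anchors, so
\[
\psi^*\big(\pi'^\sharp\alpha'_\xi\big)(x)=\big(\pi^\sharp\alpha_{m(x)^{-1}\xi}\big)(x).
\]
Hence the action generated by $\alpha'$, transported by $\psi$, has generators $\Ck^1$-close to those of the original action. As $G$ is compact and connected, the two actions are $\Ck^1$-close. Smooth $\Ck^1$-close actions of a compact group on a compact manifold are smoothly conjugate \cite{Palais,GK}.
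\end{proof}

In particular, a family of functions in involution on $G^*$ gives functions in involution on $(M,\pi')$, close to the original ones, for every $\pi'$ near $\pi$.

The next two examples show that semisimplicity and some control of derivatives are both needed.

\begin{example}
Let the circle act trivially on $\mathbb T^2$, with $\pi=0$. Any nonconstant function $J$ is a momentum map. The structures $\pi'=\lambda\,\partial_x\wedge\partial_y$ tend to $\pi$ in $\Ck^\infty$ as $\lambda\to0$. For $\lambda\neq0$, only $\alpha'=0$ generates the trivial action. So Theorem \ref{thm:A} fails for the circle.
\end{example}

\begin{example}
Let $M$ be the unit sphere of $\mathfrak{su}(2)^*\times\R$, with the Poisson structure $\pi$ induced by the linear one and with its Hamiltonian action of $\mathrm{SU}(2)$. Let $f_\lambda$ be a standard invariant cutoff function which vanishes within distance $\lambda$ of the two poles and equals one beyond distance $2\lambda$. Then $f_\lambda\pi$ is Poisson. Since $\pi$ vanishes at the poles, $f_\lambda\pi-\pi$ is $O(\lambda^{1-a})$ in the H\"older norm $\Ck^a$, for $0\le a<1$. An action tangent to the leaves of $f_\lambda\pi$ is trivial on an open set, so it is not conjugate to the given one. Thus $\Ck^2$ cannot be replaced by $\Ck^a$ with $a<1$. We do not know whether $\Ck^1$ is enough.
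\end{example}

\subsection{Applications}

The reduced Poisson algebra of a coisotropic submanifold consists of the functions that are constant on the orbits of its conormal algebroid. Condition (ii) of Definition \ref{def:stable} therefore shows that reduction can be carried out for every nearby Poisson structure, on the same reduced space.

\begin{corollary}
In the situation of Theorem \ref{thm:C}, reduction along $\psi(C)$ assigns to every Poisson structure $\Ck^2$-close to $\pi$ a Poisson bracket on the fixed algebra $\Ck^\infty(C)^{\cG}$.
\end{corollary}

The second application involves no group action. It shows that, near a product, the only Poisson structures are products weighted by Casimir functions, of the kind considered in \cite{DW}.

\begin{corollary}\label{cor:product}
Let $(S,\omega)$ be a compact simply connected symplectic manifold, and let $\omega_1,\dots,\omega_n$ be closed two-forms that represent a basis of $H^2(S;\mathbb Z)$. Let $(V,\pi_V)$ be any compact Poisson manifold. Every Poisson structure $\pi'$ on $S\times V$ which is $\Ck^2$-close to $\omega^{-1}+\pi_V$ is isomorphic to
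\[
\Big(\omega+\sum_ic_i\,\omega_i\Big)^{-1}+\pi'_V ,
\]
for a Poisson structure $\pi'_V$ on $V$ and Casimir functions $c_1,\dots,c_n$ of $\pi'_V$.
\end{corollary}

\begin{proof}
Let $O\subset\R^n$ be a small ball around zero, and give $N=S\times O$ the Poisson structure whose leaf over $c$ is $(S,\omega+\sum c_i\omega_i)$. This is the local model of \cite{CM} for the principal $\mathbb T^n$-bundle $P\to S$ with Chern classes $[\omega_i]$. It is integrated by $(P\times P)/\mathbb T^n\times O$, whose source fibres are copies of $P$. The boundary map $\pi_2(S)\to\pi_1(\mathbb T^n)$ is onto and has finite kernel. Hence $P$ is simply connected and $H^2(P;\R)=0$.

Apply Theorem \ref{thm:maps} to the Poisson map $S\times V\to N$, $(p,v)\mapsto(p,0)$, keeping $\pi_N$ fixed. We obtain a diffeomorphism $\psi$ and a Poisson map $J'=(f,c)$, whose action algebroid has the orbits $\psi(S\times\{v\})$. Since $f\circ\psi$ is $\Ck^1$-close to $\pr_S$, the map $(f,\pr_V\circ\psi^{-1})$ is a diffeomorphism of $S\times V$. After transporting $\pi'$ by it, we have $f=\pr_S$, and the orbits are the submanifolds $S\times\{v\}$.

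The Hamiltonian vector field of $c_i$ is tangent to these orbits and is killed by $df$, so it vanishes. Hence $c_i$ is a Casimir function, and it depends only on $v$. Functions on $S$ have the bracket of $\omega+\sum c_i\omega_i$. Their Hamiltonian vector fields span $TS$, so the functions that commute with all of them are exactly the functions on $V$. By the Jacobi identity these form a Poisson subalgebra, which defines $\pi'_V$.
\end{proof}

\begin{remark}
Let us indicate how the earlier results fit in. For $J=\id_N$, the map $J'$ of Theorem \ref{thm:maps} is an open embedding on a slightly smaller set. So the Poisson structures $\Ck^2$-close to $\pi_N$ are isomorphic to it on relatively compact sets. This is the rigidity proved in \cite{Marcut} by the Nash--Moser method, where more derivatives are needed but the source fibres need not be simply connected.

Now let $\pi$ be a germ of Poisson structure which vanishes at the origin, with isotropy Lie algebra $\mathfrak l$, and let $\mathfrak k\subset\mathfrak l$ be a compact semisimple subalgebra. The rescalings $\lambda^{-1}\pi^{ij}(\lambda x)$ converge to the linear structure of $\mathfrak l^*$ as $\lambda\to0$. The stability of the projection $\mathfrak l^*\to\mathfrak k^*$ thus gives a germ of Poisson submersion from $\pi$ to $\mathfrak k^*$. This is the main content of the Levi decomposition of \cite{MZ}, and for $\mathfrak k=\mathfrak l$ it is Conn's theorem \cite{Conn}.
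\end{remark}

\end{document}
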